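# Exact Raman Line Shape in Lightly Doped Antiferromagnets at Strong Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The resonant $B_{1g}$ Raman response of the $t$–$J$ model on the infinite square lattice is determined in the limit $J/t\to0$, for any fixed $T/J>0$ and hole concentrations $c_h$ up to the order $\sqrt{J/t}$. We prove that, at any fixed momentum resolution, the whole spectrum tends to that of the undoped Heisenberg antiferromagnet multiplied by a constant $Z$. The two-magnon peak is thus neither shifted nor broadened, even when $c_ht\gg J$. The factor $Z$ is the relative density of nearest-neighbor singlets, and the lost intensity $1-Z$ lies between two multiples of $c_h\sqrt{t/J}$.

---

How the magnetic excitations of a Mott insulator survive the introduction of mobile holes is one of the basic questions raised by the cuprates. Raman scattering gives a rather direct view of it. In the parent compounds the $B_{1g}$ spectrum is dominated by a two-magnon peak, which is explained by the Heisenberg antiferromagnet (AFM) [1] coupled to light through the exchange [2]. Upon doping the peak weakens, broadens and softens [3].

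The doped case was treated within the $t$–$J$ model by Prelovšek and Jaklič [4], on clusters of 16–20 sites at $J/t=0.3$. They found a falling intensity, a rapidly growing width, and a nearly constant peak position at low doping. Later calculations used cluster dynamical mean-field theory [5], diagonalization of the Hubbard model [6], and self-consistent hole–magnon diagrams [7,8]. In the recent theory of Ref. [7] the peak follows a renormalized exchange $J^*$, whose relative reduction is proportional to $c_ht/J$. All these results rest on a small cluster or an uncontrolled approximation. To our knowledge no exact result for the line shape is available at finite doping in two dimensions.

Another line of work concerns static properties at small $J/t$. A single hole favors ferromagnetism [9]. Visscher, and Emery, Kivelson and Lin, argued variationally that the holes then collect in ferromagnetic regions, with a density of order $\sqrt{J/t}$ [10]. This picture has numerical support [11]. It suggests that the remaining volume scatters light like the undoped magnet, but energy comparisons do not control dynamical correlations.

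Here we obtain the Raman spectrum in this regime without any assumption on the state. The result holds in the thermodynamic limit and at finite temperature. It gives the entire line shape, and shows that the doping scale for the two-magnon peak at strong coupling is $\sqrt{J/t}$ rather than $J/t$.

We consider the model

$$H=-t\sum_{\langle ij\rangle\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})+H_J,\qquad H_J=-J\sum_bP_b, \tag{1}$$

with double occupancy excluded. Here $P_b=\frac14n_in_j-\vec S_i\cdot\vec S_j$ projects on the singlet of the bond $b=\langle ij\rangle$. The lattice is periodic, with $N=L^2$ sites and $L$ even. Averages $\langle\cdot\rangle$ are grand canonical, with mean hole concentration $c_h$.

Up to its amplitude, the $B_{1g}$ Loudon–Fleury operator of an illuminated region $\Gamma$ is

$$R=\sum_{b\subset\Gamma}\epsilon_bP_b, \tag{2}$$

with $\epsilon_b=\pm1$ on horizontal and vertical bonds. The spectrum is

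$$I(\omega)=\frac1{|\Gamma|}\sum_{k,l}w_k\,|\langle l|R|k\rangle|^2\,\delta(\omega-E_l+E_k), \tag{3}$$

where $w_k$ are the Gibbs weights. A finite $\Gamma$ amounts to a finite momentum resolution. Its size is arbitrary, but is kept fixed in the limit below.

Let $-p(T)<0$ be the free energy per site of the undoped model, and define

$$c_0=\sqrt{p/2\pi t}. \tag{4}$$

We follow any sequence of parameters with

$$J/t\to0,\qquad T/J\to\theta\in(0,\infty),\qquad c_h/c_0\to y\in[0,\infty),\qquad LJ/t\to\infty. \tag{5}$$

This includes taking the thermodynamic limit first.

Our result is the following. Every such sequence has a subsequence along which, for all finite $\Gamma$ and all bounded continuous $f$,

$$\int f(\omega/J)\,I(\omega)\,d\omega\ \longrightarrow\ Z\int f(\omega/J)\,I_{AF}(\omega)\,d\omega. \tag{6}$$

Here $I_{AF}$ is the spectrum of the same operator in a translation-invariant equilibrium (KMS) state of the infinite undoped AFM at $T=\theta J$. The factor is independent of $\Gamma$ and $f$, and satisfies

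$$Z=\lim\ \langle P_b\rangle/\langle P_b\rangle_{AF}, \tag{7}$$

$$a\,\min(y,1)\ \le\ 1-Z\ \le\ 2y, \tag{8}$$

with an absolute constant $a>0$. The undoped equilibrium state is known to be unique at high $T$, and is expected to be so at all $T>0$. Whenever it is unique no subsequence is needed, and $I-(\langle P_b\rangle/\langle P_b\rangle_{AF})I_{AF}\to0$ in the sense of Eq. (6).

In the derivation we set $J=1$ and write $\|O\|_2=\langle O^\dagger O\rangle^{1/2}$. Constants $C$ do not change along the sequence, and $o(1)$ refers to the limit (5).

Let us first write the hopping as a positive operator. We reverse the sign of $c_{i\sigma}$ on one sublattice, and put $\nu_i=1-n_i$ and $\mathcal T_{ij}=\sum_\sigma(c^\dagger_{i\sigma}c_{j\sigma}+{\rm H.c.})$. Let $\Pi_\pi$ be the fermionic operator that permutes the sites by $\pi$, multiplied by the sign of $\pi$. These operators form a unitary representation. The transposition $\Pi_{ij}$ exchanges the spins of two occupied sites, equals $-\mathcal T_{ij}$ if one site is empty, and equals $-1$ if both are. The grand canonical Hamiltonian becomes

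$$\mathcal H=V+H_J-mN_h,\qquad V=\sum_bV_b,\qquad V_b=t(\nu_i+\nu_j+\mathcal T_{ij})=tQ_b(1-\Pi_b)\ge0. \tag{9}$$

Here $Q_b$ projects on states with a hole in $b$, $N_h$ is the number of holes, and $m$ is their chemical potential measured from $-4t$.

Let $\Lambda$ be a rectangle with both sides at least 2, and $V_\Lambda$ the sum of the $V_b$ inside it. A state annihilated by $V_\Lambda$ is unchanged by every hop of a hole, and has no component with two adjacent holes. Since any two holes can be brought together, it has at most one hole in $\Lambda$. A hole carried around a plaquette permutes three spins cyclically, and three spins 1/2 invariant under this permutation are fully symmetric. The hole can reach a plaquette of any other bond without touching that bond. Hence the one-hole component is invariant under all permutations of $\Lambda$, which is Nagaoka's theorem [9].

Let $D_\Lambda$ project on the states in which $\Lambda$ contains either several holes, or one hole and less than the maximal total spin. Since the state space of $\Lambda$ has finite dimension,

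$$tD_\Lambda\le C_\Lambda V_\Lambda,\qquad t\,(1-\Pi_\pi)^\dagger\nu_x(1-\Pi_\pi)\le C_\Lambda V_\Lambda \tag{10}$$

for any site $x$ and permutation $\pi$ of $\Lambda$. The projector $D_\Lambda$ increases with $\Lambda$. It commutes with every $\nu_x$, and with all $V_b$ and $P_b$ inside $\Lambda$.

The size of $V$ follows from the variational principle. At given $c_h$ the Gibbs state minimizes $\phi=(\langle V+H_J\rangle-TS)/N$, with $S$ the entropy. As in Ref. [10], we compare it with a state in which a fully polarized strip, covering a fraction $\kappa$ of the lattice, holds all the holes. The rest is in the Heisenberg Gibbs state. In the strip the holes are free spinless fermions with dispersion $t(4-2\cos k_x-2\cos k_y)$. At density $n$ their energy per site is $2\pi tn^2[1+O(n)]$. Finite-size terms are $O(t/L)$, so that

$$\phi\le-(1-\kappa)p+py^2/\kappa+o(1),\qquad 0<\kappa\le1. \tag{11}$$

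Since $H_J/N$ and $S/N$ are bounded, so is $v=\langle V\rangle/N=2\langle V_b\rangle$.

The Gibbs state also minimizes $\phi-mc_h$. Comparison with a polarized Fermi sea of small fixed density $n$ gives $m(n-c_h)\le Ctn^2+C$. Therefore

$$\limsup\ m/t\le0. \tag{12}$$

We extend Eq. (10) to larger distances by the path method known for Markov chains [12]. Let a hole be carried to $x'$ by a product $U$ of $r$ permutations, each acting in a $3\times3$ square that contains the hole. If the last one, $\Pi$, takes the hole from $x''$ to $x'$, and $U=\Pi U'$, then

$$\nu_{x'}(1-U)=\nu_{x'}(1-\Pi)+\Pi\,\nu_{x''}(1-U').$$

Iteration and Eq. (10) give $\|\nu_{x'}(1-U)\|_2\le Cr\sqrt{v/t}$. This has two consequences, both with absolute constants:

$$t\langle\nu_xP_d\rangle\le C\,[1+{\rm dist}(x,d)]^2\,v, \tag{13}$$

$$t\langle\nu_x+\nu_{x'}+\mathcal T_{xx'}\rangle\le C\,|x-x'|^2\,v. \tag{14}$$

For Eq. (13) we move the hole from $x$ to a site $x'$ next to the bond $d$, avoiding $d$. Then $\|P_d\nu_x\|_2=\|P_d\nu_{x'}U\|_2\le\|P_d\nu_{x'}\|_2+\|\nu_{x'}(1-U)\|_2$. The first term is bounded by Eq. (10), since $P_d\nu_{x'}\le D_\Lambda$ for a small rectangle.

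For Eq. (14) we build $U=\Pi_{xx'}$ along a shortest path. The hole $h$ hops to the far end, returns with the last spin by cyclic permutations of three consecutive sites, and hops out again:

$$(h,\sigma_1,\dots,\sigma_r)\to(\sigma_1,\dots,\sigma_r,h)\to(\sigma_r,h,\sigma_1,\dots,\sigma_{r-1})\to(\sigma_r,\sigma_1,\dots,\sigma_{r-1},h).$$

This takes $3r-2$ steps. It remains to note that $(1-\Pi_{xx'})\nu_{x'}(1-\Pi_{xx'})=\nu_x+\nu_{x'}+\mathcal T_{xx'}+2\nu_x\nu_{x'}$.

We now pass to a subsequence along which $v$ and all local averages converge. As $c_h\to0$, the limit is a translation-invariant state $\rho$ of the spins alone.

Fix one of the four columnar coverings of the lattice by disjoint bonds $d$, which we call dimers. Their projectors $P_d$ commute. By the mean ergodic theorem, the average of $P_d$ over a growing square converges, in the norm $\rho(O^\dagger O)^{1/2}$, to an observable $s$ with $0\le s\le1$. The convergence is uniform under translations that preserve the covering. This macroscopic singlet density commutes with all local operators, i.e. it belongs to the center of the von Neumann algebra of $\rho$.

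Equilibrium will be used through the energy–entropy inequality

$$\langle X^\dagger[\mathcal H,X]\rangle\ge T\langle X^\dagger X\rangle\ln\frac{\langle X^\dagger X\rangle}{\langle XX^\dagger\rangle}, \tag{15}$$

which follows from Jensen's inequality for any $X$. Conversely, a state of the infinite spin system that obeys Eq. (15) with $H_J$ for all local $X$ is a KMS state (Ref. [13], Theorem 5.3.15).

The main difficulty is that $t\langle D_\Lambda\rangle$ is only known to be of order one, so the coupling of holes to spins may compete with the exchange. We show that none of this coupling resides where $s>0$.

Take a box of side $K\ell$, divided into $K^2$ squares of even side $\ell$ that consist of whole dimers. Let $S_j$ be the average of $P_d$ in the $j$th square, and set

$$F=\min_jS_j. \tag{16}$$

Below, $C$ is independent of $K$ and $\ell$. For $x$ in the $j$th square we have $F^2\le S_j$, so Eq. (13) gives

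$$g(x)\equiv t\langle F^2\nu_x\rangle\le C\ell^2. \tag{17}$$

For each bond $b$ choose a rectangle $\Lambda_b\supset b$ of bounded size, made of whole dimers. Setting $P_d=0$ inside $\Lambda_b$ lowers $F$ by an operator $\delta F$ of norm at most $C\ell^{-2}$. We have $[V_b,F]=[V_b,\delta F]$ and $[F,[V_b,F]]=[\delta F,[V_b,\delta F]]$. Both commutators commute with $D_{\Lambda_b}$ and vanish outside its range, because there either $V_b=0$ or $\delta F=0$. For any $Y$ of norm at most one that commutes with $D_{\Lambda_b}$, Eq. (10) therefore gives

$$|\langle Y[V_b,F]\rangle|\le C\ell^{-2},\qquad|\langle Y[F,[V_b,F]]\rangle|\le C\ell^{-4}. \tag{18}$$

Only $O(K^2\ell^2)$ bonds have a nonzero commutator.

We apply Eq. (15) to $X=c^\dagger_{x\sigma}F$, which removes a hole, and sum over $\sigma$. Since $\langle X^\dagger X\rangle\le c_h$ and $\langle XX^\dagger\rangle\le1$, the right side is at least $-o(1)$. On the left, $H_J$ contributes $o(1)$, as its term is bounded and carries a factor $\nu_x$. The chemical potential contributes $2(m/t)g(x)\le o(1)$ by Eqs. (12) and (17). The kinetic part is

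$$F\Big(\sum_\sigma c_{x\sigma}[V,c^\dagger_{x\sigma}]\Big)F+2\nu_xF[V,F],\qquad\sum_\sigma c_{x\sigma}[V,c^\dagger_{x\sigma}]=-2t\sum_{x'\sim x}\nu_x(1+\mathcal T_{xx'}).$$

The Hermitian part of the last sum is $t\Delta\nu_x-\sum_{b\ni x}V_b$, with $\Delta$ the lattice Laplacian. In the term $2\nu_xF[V,F]$, a bond $b\not\ni x$ has Hermitian part $\nu_x[F,[V_b,F]]$. We use the second bound of Eq. (18) for these bonds, and the first for the four bonds at $x$. Thus

$$\sum_{b\ni x}\langle FV_bF\rangle\le\Delta g(x)+CK^2/\ell^2+o(1). \tag{19}$$

Multiply Eq. (19) by a smooth weight $0\le w(x)\le1$ that vanishes near the edge of the box, equals 1 on the central square of side $K\ell/2$, and obeys $|\Delta w|\le C(K\ell)^{-2}$. Summation by parts and Eq. (17) give $\sum_xw\Delta g\le C\ell^2$. Hence the average of $\langle FV_bF\rangle$ over the central square is at most

$$C/K^2+CK^2/\ell^2+o(1). \tag{20}$$

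This is a discrete form of Caccioppoli's inequality.

Given a rectangle $\Lambda$ of whole dimers, we can therefore translate the box by an even vector so that $\langle FV_\Lambda F\rangle$, and with it $t\langle F^2D_\Lambda\rangle$, is at most $C_\Lambda$ times Eq. (20). We then set $P_d=0$ inside $\Lambda$, which gives an operator $\hat F\le F$. It still obeys Eq. (18). As $\ell\to\infty$ at fixed $K$ and $\Lambda$, it tends to $s$ in the state $\rho$, because every $S_j$ does.

We take the limits in the order (5), $\ell\to\infty$, $K\to\infty$, $\Lambda\to\mathbb Z^2$. Letting $\ell$, $K$ and $\Lambda$ grow slowly enough along the sequence, we obtain operators $0\le\hat F\le1$ that eventually commute with any fixed local operator. For every fixed $\Lambda$ and local $O$ they satisfy

$$\langle O\hat F^k\rangle\to\rho(Os^k)\ \ (k=1,2),\qquad t\langle\hat F^2D_\Lambda\rangle\to0,\qquad\langle O[\hat F,[\mathcal H,\hat F]]\rangle\to0. \tag{21}$$

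The last average is $O(K^2/\ell^2)$. For $V$ this follows from Eq. (18), since every contributing $\Lambda_b$ is far from $O$. For $H_J$ each double commutator has norm $O(\ell^{-4})$.

Let $\mathcal J$ be the class of spin operators $A$ on a rectangle such that $A$ and $A^\dagger$ annihilate its states of maximal total spin. We set $A=0$ when the rectangle contains a hole. Up to this convention $R$ belongs to $\mathcal J$.

Let $A\in\mathcal J$, and let $\Lambda$ contain its rectangle and the neighboring sites. Then $A^\dagger[V,A]=D_\Lambda A^\dagger[V,A]D_\Lambda$. Indeed, $V_\Lambda$ vanishes on the hole-free states, while $A$ vanishes on the one-hole states of maximal spin, which $V_\Lambda$ maps among themselves. For $X=A\hat F$,

$$X^\dagger[\mathcal H,X]=\hat F^2A^\dagger[V+H_J,A]+A^\dagger A\,\hat F[\mathcal H,\hat F].$$

The average of the left side is real. The Hermitian part of the last term is $\frac12A^\dagger A[\hat F,[\mathcal H,\hat F]]$. Equation (21) thus removes the hopping altogether:

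$$\langle X^\dagger[\mathcal H,X]\rangle\to{\rm Re}\,\rho(s^2A^\dagger[H_J,A]). \tag{22}$$

We proceed to identify $\rho$. Let $B$ be any local spin operator, and $\bar S$ the average of $P_d$ over a large square away from it. Then $A=B\bar S$ is in $\mathcal J$. We insert $X=A\hat F$ in Eq. (15), use Eqs. (21) and (22), and enlarge the square. Now $\bar S\to s$, while $[\bar S,[H_J,\bar S]]\to0$ in norm. The functional $\rho_4=\rho(s^4\,\cdot\,)$ therefore obeys

$${\rm Re}\,\rho_4(B^\dagger[H_J,B])\ge\theta\,\rho_4(B^\dagger B)\ln\frac{\rho_4(B^\dagger B)}{\rho_4(BB^\dagger)}. \tag{23}$$

For $B=1+zB'$ with small complex $z$ the right side is $O(|z|^2)$, so $\rho_4([H_J,B'])=0$ for all local $B'$. The symbol Re can then be dropped, and $\rho_4$ is a KMS functional of the Heisenberg model.

We use three standard facts (Ref. [13], Sec. 5.3):

- The KMS property is preserved by multiplication with positive central elements, and by sums and norm limits.
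- Central elements do not evolve in time.
- KMS states of a spin system are faithful.

It follows that $\rho$ is KMS on the sector $s>0$, for each of the four coverings. Let $\chi$ be the projector on the union of these four sectors. It is translation invariant, and $\rho(\chi\,\cdot\,)$ is KMS. By faithfulness no part of this union can have $s=0$, so the four sectors coincide. On the complement all bonds have zero singlet probability. With $Z=\rho(\chi)$ we obtain

$$\rho=Z\rho_{AF}+(1-Z)\rho_F. \tag{24}$$

Here $\rho_{AF}$ is a translation-invariant KMS state in which $s>0$, and $\rho_F$ has maximal spin on every connected finite set. This proves Eq. (7).

Let us turn to the dynamics. Expansions in time are of no use, since they involve powers of $t$. We use instead a variational formula of Pusz and Woronowicz, and a saturation argument of the kind introduced by Petz for sufficient subalgebras [14].

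Let $\mu$ be the spectral measure of an operator $X$, defined as in Eq. (3) without the factor $1/|\Gamma|$, and put $u=e^{-\omega/T}$. Then

$$\int d\mu=\langle X^\dagger X\rangle,\qquad\int u\,d\mu=\langle XX^\dagger\rangle,\qquad\int\omega\,d\mu=\langle X^\dagger[\mathcal H,X]\rangle. \tag{25}$$

Completing the square for each matrix element gives, for $\lambda>0$,

$$G(\lambda)\equiv\int\frac{d\mu}{\lambda+u}=\max_Y\big[2\,{\rm Re}\langle Y^\dagger X\rangle-\lambda\langle Y^\dagger Y\rangle-\langle YY^\dagger\rangle\big]. \tag{26}$$

Take $X=A\hat F$ with $A\in\mathcal J$. Let $\mu_\infty$ and $G_\infty$ refer to $A$ in the KMS functional $\rho_2=\rho(s^2\,\cdot\,)$, with Heisenberg dynamics. By Eqs. (21) and (22), all three integrals in Eq. (25) converge to those of $\mu_\infty$.

For $Y=B\hat F$ with $B$ local, the bracket in Eq. (26) tends to the same expression for $A$ and $B$ in $\rho_2$. That expression comes arbitrarily close to $G_\infty(\lambda)$. To see this, average $A$ over time with a smooth, compactly supported frequency filter approximating $1/(\lambda+u)$, and approximate the result in norm by a local $B$. Hence $\liminf G(\lambda)\ge G_\infty(\lambda)$ for every $\lambda$.

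This inequality cannot be strict on a set of positive measure. Define

$$\Psi(\lambda)=\int\frac{(1-u)^2\,d\mu}{(\lambda+u)(\lambda+1)^2}=G(\lambda)-\frac{\int d\mu}{\lambda+1}-\frac{\int(1-u)\,d\mu}{(\lambda+1)^2}. \tag{27}$$

Then $\Psi\ge0$ and $\liminf\Psi\ge\Psi_\infty$. Moreover

$$\int_0^\infty\Psi\,d\lambda=\int\big(u-1+\omega/T\big)\,d\mu\ \longrightarrow\ \int_0^\infty\Psi_\infty\,d\lambda. \tag{28}$$

The positive part of $\Psi_\infty-\Psi$ tends to zero in $L^1$ by dominated convergence, and Eq. (28) then gives $\Psi\to\Psi_\infty$ in $L^1$. Equation (28) also prevents any weight from escaping to $\omega=\pm\infty$. Every weak limit of $\mu$ therefore has the Stieltjes transform $G_\infty$, which proves $\mu\to\mu_\infty$.

It remains to remove the cutoff. The spectral measures of two operators $X$ and $X'$ differ in total variation by at most

$$\|X-X'\|_2\,\big(\|X\|_2+\|X'\|_2\big). \tag{29}$$

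The same holds in the KMS functional $Z\rho_{AF}$, where $\mu_\infty$ is the spectral measure of $As$.

Choose $A=R\,q(\bar S)$, with $q$ a polynomial. By Eq. (21), $\|A\hat F-R\|_2$ tends to the norm of $As-R$ in $\rho$. Since $R$ vanishes in $\rho_F$ and $s>0$ in $\rho_{AF}$, this norm can be made arbitrarily small. One takes $q$ with $sq(s)$ close to 1 in mean square in $\rho_{AF}$, and then a large square for $\bar S$. Applying Eq. (29) before and after the limit proves Eq. (6).

We next estimate the intensity. From here on $v$ and $p$ denote their limiting values. By subadditivity, $S/N$ is bounded by the entropy per site of a large fixed square, where Eq. (24) applies in the limit. The state $\rho_F$ has no exchange energy and zero entropy per site, while the free energy per site of $\rho_{AF}$ is at least $-p$. Hence $\liminf\phi\ge v-Zp$, and Eq. (11) yields

$$v/p+1-Z\le\inf_{0<\kappa\le1}\big(\kappa+y^2/\kappa\big)\le2\max(y,y^2). \tag{30}$$

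This gives the upper bound in Eq. (8), which is trivial for $y>1$.

The lower bound expresses the Pauli pressure of the holes. Let $y>0$, take a square of side $r$ with $r^2c_h\to\xi$, and put $\psi_\sigma=r^{-1}\sum_xc^\dagger_{x\sigma}$, summed over that square. Since $tc_h^2\to py^2/2\pi$, Eq. (14) gives, with an absolute constant $C_1$,

$$\sum_\sigma\|\psi_\sigma\|_2^2\ge r^2\big(c_h-Cr^2v/t\big)+o(1)\to\xi-C_1\xi^2v/(py^2). \tag{31}$$

To bound the same quantity from above, replace $c^\dagger_{x\sigma}$ by $b_{x\sigma}=c^\dagger_{x\sigma}(1-D_{\Lambda+x})$, with $\Lambda$ a fixed square around the origin. By Eq. (10) this changes $\|\psi_\sigma\|_2$ by $O(r/\sqrt t)\to0$. The modified operator obeys $\psi^\dagger_\sigma\psi_\sigma\le\{\psi_\sigma^\dagger,\psi_\sigma\}$.

The anticommutator $\{b^\dagger_{x\sigma},b_{x'\sigma}\}$ vanishes unless the two squares overlap. For $x\ne x'$ it carries a factor $\nu_{x'}$, so its average tends to zero, as does that of $b^\dagger_{x\sigma}b_{x\sigma}$. What remains is $\sum_\sigma b_{x\sigma}b^\dagger_{x\sigma}$. This projects on the states in which $\Lambda+x$ is full and its sites other than $x$ have maximal spin. Its average in $\rho$ tends to $1-Z$ as $\Lambda$ grows, because $s>0$ in $\rho_{AF}$.

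The right side of Eq. (31) is thus at most $1-Z$ for every $\xi$. Optimizing over $\xi$ gives $(1-Z)v/p\ge y^2/4C_1$. With Eq. (30) this is the lower bound in Eq. (8), with $a=1/8C_1$, and the proof is complete.

The three-site part of the Raman operator, found to be of minor importance in Ref. [4], drops out exactly. It vanishes without holes, so its norm $\|\cdot\|_2$ is $O(\sqrt{c_h})$ and Eq. (29) applies. Three-site hopping of strength $O(J)$ may also be added to $H_J$. It changes the free energy per site by $o(1)$, and enters the other estimates only through bounded local terms that vanish without holes. Equation (6) further holds for any local vertex invariant under spin rotations, since subtracting a constant puts such a vertex in $\mathcal J$. This covers the other polarizations and multi-spin vertices.

The physical content of Eq. (6) is that fast holes avoid the magnons. They stay in ferromagnetic regions, which have no singlets and do not scatter light through the exchange. The proof does not need to know whether these regions are isolated polarons or macroscopic domains. Of the three findings of Ref. [4], the fixed peak position becomes exact, and the loss of intensity is linear in $c_h/c_0$ up to constant factors. The broadening disappears: at fixed $c_h/c_0$ and $T/J$ it is an effect of finite $J/t$.

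In particular, $c_h\propto J/t$ corresponds to $y=0$, where the spectrum is exactly the undoped one. A peak shift governed by $c_ht/J$ [7] therefore cannot persist in the limit (5).

The limits of the result should be stated as well. We have not obtained a rate of convergence, nor shown that $Z$ vanishes at large $y$. The line shape is proved for fixed $\Gamma$, and we have not exchanged the limit (5) with $\Gamma\to\mathbb Z^2$. Higher frequency moments, including the rms width used in Ref. [4], need not converge, since a vanishing weight at $\omega\sim t$ can dominate them.

The first moment can be controlled even when $\Gamma$ is the whole lattice. It equals $\langle[R,[H,R]]\rangle/2N$, a sum of local terms, and those containing $V$ vanish outside the range of some $D_\Lambda$ of bounded size. By Eqs. (10), (24) and (30), its limit differs from $Z$ times the undoped value by at most $Cy$ for $y\le1$.

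We close with the relation to experiments. At low $T$ one has $p\approx1.17J$ and $c_0\approx0.43\sqrt{J/t}$. For $J/t=0.3$ this gives $c_0\approx0.24$, close to the doping at which the peak disappears in Ref. [4]. The agreement is only suggestive, because ferromagnetic polarons are found only for $J/t\lesssim0.03$ [15], and the broadening seen in cuprates lies outside our limit. Optical lattices are a more promising setting, since $J/t$ is tunable and both the $B_{1g}$ response [7] and the singlet density can be measured. There Eqs. (6) and (7) give a test with no free parameter: as $J/t$ decreases, the doped spectrum should approach the undoped one, scaled by the ratio of the singlet densities.

---

[1] K. B. Lyons *et al.*, Phys. Rev. B **37**, 2353 (1988); R. R. P. Singh, P. A. Fleury, K. B. Lyons, and P. E. Sulewski, Phys. Rev. Lett. **62**, 2736 (1989).

[2] P. A. Fleury and R. Loudon, Phys. Rev. **166**, 514 (1968); B. S. Shastry and B. I. Shraiman, Phys. Rev. Lett. **65**, 1068 (1990).

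[3] T. P. Devereaux and R. Hackl, Rev. Mod. Phys. **79**, 175 (2007).

[4] P. Prelovšek and J. Jaklič, *Raman Response in Doped Antiferromagnets*, arXiv:cond-mat/9601136.

[5] N. Lin, E. Gull, and A. J. Millis, Phys. Rev. Lett. **109**, 106401 (2012).

[6] C. J. Jia *et al.*, Nat. Commun. **5**, 3314 (2014).

[7] R. Andrei, I. Morera, J. B. Curtis, I. Bloch, and E. Demler, arXiv:2604.15234.

[8] M. Callsen, J. H. Nyhegn, K. K. Nielsen, and G. M. Bruun, arXiv:2604.14039.

[9] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); H. Tasaki, Phys. Rev. B **40**, 9192 (1989).

[10] P. B. Visscher, Phys. Rev. B **10**, 943 (1974); V. J. Emery, S. A. Kivelson, and H. Q. Lin, Phys. Rev. Lett. **64**, 475 (1990).

[11] E. Eisenberg, R. Berkovits, D. A. Huse, and B. L. Altshuler, Phys. Rev. B **65**, 134437 (2002); M. M. Maśka *et al.*, arXiv:1204.3824.

[12] P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. **3**, 696 (1993).

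[13] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2*, 2nd ed. (Springer, Berlin, 1997).

[14] W. Pusz and S. L. Woronowicz, Rep. Math. Phys. **8**, 159 (1975); D. Petz, Commun. Math. Phys. **105**, 123 (1986).

[15] S. R. White and I. Affleck, Phys. Rev. B **64**, 024411 (2001).
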